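\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathfrak e}
\allowdisplaybreaks[2]
\title[Gray solitons beyond the logarithmic time scale]{Gray solitons in a
subsonic momentum field beyond the logarithmic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Holmer and Malik justified effective equations for a gray
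Gross--Pitaevskii soliton in a momentum field $W(hx)$ up to times
$\kappa h^{-1}\log(1/h)$, with error $O(h^{1/2-\epsilon})$. For every
Schwartz field with $\|W\|_\infty<2$ we remove the exponential growth
from their estimate. On transmitted orbits the error is $O(\sqrt h)$
for all time. On trapped orbits it is $O(h\sqrt t)$ for
$h^{-1}\le t\le\kappa h^{-2}$. Both bounds are attained, and the uniform
estimate fails for every field that reaches the sound speed $2$. We
also prove an explicit law for the energy lost to sound. It gives the
order-$h$ change in the depth of a transmitted soliton, and an averaged
equation for the energy of a trapped soliton on the time scale $h^{-2}$.
The proofs use a transformation of Miura type that removes the soliton.
\end{abstract}
\maketitle

\section{Introduction}
The one-dimensional defocusing Gross--Pitaevskii equation
$iu_t=-u_{xx}-2(1-|u|^2)u$ has the traveling waves
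\[
 u_\beta(x-2t\sin\beta),\qquad
 u_\beta(y)=\cos\beta\,\tanh(y\cos\beta)+i\sin\beta .
\]
For $0<\beta<\pi/2$ they do not vanish and are called gray. Holmer and
Malik \cite{HM} placed such a wave in a field $W(hx)$ coupled to the
momentum density. They showed that its center and depth follow a planar
Hamiltonian system up to times $\kappa h^{-1}\log(1/h)$, with a
remainder of size $O(h^{1/2-\epsilon})$. Both the time restriction and
the loss $h^{-\epsilon}$ come from a factor $e^{Cht}$ in their energy
estimate.

We show that this factor can be removed when the field is slower than
sound. The correct time scale is then infinite for a soliton that
crosses the field, and $h^{-2}$ for a soliton trapped in it. On the
second scale the Hamiltonian equations cease to hold, and we find the
equation that replaces conservation of their energy.

\subsection{The perturbed flow and the effective equations}
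For $u=\rho e^{i\phi}$ with $\rho>0$, put $\eta=1-\rho^2$, $\nu=-\phi_x$
and $U=(\eta,\nu)^T$. The energy space is $\X=H^1(\R)\times L^2(\R)$.
The soliton corresponds to $Q_\beta=(\hat\eta,\hat\nu)^T$, where
\[
 \hat\eta=\cos^2\beta\,\sech^2(y\cos\beta),\qquad
 \hat\nu=\frac{\hat\eta\sin\beta}{1-\hat\eta}.
\]
Let $W$ be a real Schwartz function and $V(x)=W(hx)$. The model of
\cite{HM} has the Hamiltonian
$H(U)=\frac12\int(|u_x|^2+\eta^2+V\eta\nu)\,dx$ and reads
\begin{equation}\label{eq:flow}
 u_t+Vu_x=iu_{xx}+2i\eta u+\tfrac12V'nu,\qquad n=\frac{\eta}{1-\eta}.
\end{equation}
In particular $\eta_t+\partial_x(2\rho^2\nu+V\eta)=0$.

We use the Cauchy theory of \cite[Proposition~2.1]{HM}. Each datum in
$\X$ with $\sup\eta<1$ has a unique maximal solution, which continues
as long as $\inf(1-\eta)$ stays away from zero. The flow conserves $H$
and preserves $H^j\times H^{j-1}$ regularity. On compact time intervals
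it is continuous in $\X$, so every solution is a limit of smooth ones.

The soliton has energy $E(\beta)=\frac43\cos^3\beta$ and momentum
$P(\beta)=\frac12\int\hat\eta\hat\nu=\frac\pi2-\beta-\sin\beta\cos\beta$.
In the slow time $s=ht$ the effective equations are
\begin{equation}\label{ode}
 A'=F_1(A,B):=2\sin B+W(A),\qquad
 B'=F_2(A,B):=\frac{W'(A)P(B)}{2\cos^2B}.
\end{equation}
They conserve $\HH(A,B)=E(B)+W(A)P(B)$.

\subsection{The uniform estimate}
Fix a compact interval $I\subset(0,\pi/2)$. To each $U$ near the gray
family, Lemma~\ref{lem:chart} assigns a center $a$ and an angle $\beta$.
The remainder $r=U-Q_\beta(\cdot-a)$ has norm comparable to the distance
from $U$ to the family. We call $[0,T]$ \emph{admissible} if the solution
exists there with $\beta(t)\in I$ and $\|r(t)\|_\X\le\delta_0$. The radius
$\delta_0$ is fixed by the following theorem.

\begin{theorem}[Uniform control in a subsonic field]\label{thm:main}
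Suppose $\|W\|_\infty<2$. There are $\delta_0,\gamma>0$, depending only
on $I$ and $\|W\|_\infty$, and $C,h_0>0$, depending on $I$ and $W$, with
the following property. Let $0<h<h_0$, let $[0,T]$ be admissible, and put
\[
 G(T)=h^2\int_0^T\frac{dt}{1+h^2a(t)^2}\le h^2T .
\]
Then
\begin{gather}
 \sup_{[0,T]}\|r\|_\X^2
 +\int_0^T\!\!\int\sech^2(\gamma(x-a))\big(|r|^2+r_{1,x}^2\big)\,dx\,dt
 \le C\big(\|r(0)\|_\X^2+h^2+G(T)\big),\label{eq:main}\\
 \int_0^T\Big|\frac d{dt}\HH(ha,\beta)\Big|\,dt
 \le C\Big(G(T)+\sqrt{G(T)}\,\big(\|r(0)\|_\X+h\big)\Big).
 \label{eq:mainH}
\end{gather}
Suppose moreover that $(ha(0),\beta(0))$ lies in a closed set
$\mathcal B\subset\R\times I$, and that on $\partial\mathcal B$ the
function $\HH$ differs from its initial value by at least $c_0>0$. Then
there is $\kappa=\kappa(I,W,c_0)>0$ such that $[0,\kappa h^{-2}]$ is
admissible whenever $\|r(0)\|_\X\le\kappa$ and $h\le\kappa$.
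\end{theorem}

For data with $\|r(0)\|_\X=O(\sqrt h)$, the bound in
\cite[Theorem~1.1]{HM} is \eqref{eq:main} with right side
$C(\|r(0)\|_\X^2+h^2T)e^{ChT}$. Here the initial remainder need not tend
to zero with $h$. The last assertion covers periodic orbits, centers and
separatrix loops of \eqref{ode} inside the gray band. The hypothesis on
$W$ cannot be weakened, as the next statement shows. Call a solution of
\eqref{ode} \emph{transmitted} if $A(s)\to+\infty$ and $B(s)$ stays in a
compact subset of $\operatorname{int}I$ for $s\ge0$. By \emph{exact data}
we mean $U(0)=Q_{B(0)}(\cdot-A(0)/h)$.

\begin{proposition}[Failure at the sound speed]\label{prop:sonic}
Suppose $\max W\ge2$. For a suitable $I$ there is a transmitted orbit for
which exact data satisfy
\[
 M(S):=\liminf_{h\downarrow0}h^{-1/2}
 \dist_\X\big(U(S/h),\{Q_b(\cdot-a):b\in I,\ a\in\R\}\big)
 \longrightarrow\infty\quad(S\to\infty).
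\]
If the largest zero $z_*$ of $W-2$ is simple, then
$M(S)\ge ce^{|W'(z_*)|S/2}$ for $S\ge1$.
\end{proposition}

When $\min W\le-2$, spatial reflection gives the same conclusion on the
branch $\beta<0$.

\subsection{Transmitted and trapped orbits}
The rate at which the soliton loses energy to sound is $h^2\Gamma$, where
\begin{equation}\label{eq:Gamma}
 \Gamma(A,B)=\frac{F_2(A,B)^2}{4}\left[
 (2+W(A))\frac{(1+\sin B)^2}{1-\sin B}
 +(2-W(A))\frac{(1-\sin B)^2}{1+\sin B}\right].
\end{equation}

\begin{theorem}[Transmitted orbits, for all time]\label{thm:trans}
Suppose $\|W\|_\infty<2$ and let $(A,B)$ be transmitted. Take data with
$(ha(0),\beta(0))=(A(0),B(0))$ and put
$\varepsilon=\|r(0)\|_\X+\sqrt h$. If $\varepsilon$ is sufficiently
small, every interval $[0,T]$ is admissible, and for all $t\ge0$
\begin{equation}\label{eq:trans}
 \|r(t)\|_\X\le C\varepsilon,\qquad
 |\beta(t)-B(ht)|+\frac{|ha(t)-A(ht)|}{1+ht}\le C\sqrt h\,\varepsilon .
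\end{equation}
The angle has a limit $\beta_+$ as $t\to\infty$. For exact data,
\begin{equation}\label{eq:loss}
 E(\beta_+)=E(B(+\infty))-h\int_0^\infty\Gamma(A(s),B(s))\,ds+o(h).
\end{equation}
If $B$ is not constant, these data also satisfy
$\liminf_{t\to\infty}\|r(t)\|_\X\ge c\sqrt h$.
\end{theorem}

Thus all three rates in \eqref{eq:trans} are attained by exact data. The
theorem applies to every transmitted orbit in the two examples
$W=\pm\sech^2$ of \cite{HM}.

Trapped orbits occur near a nondegenerate local maximum $A_0$ of $W$ with
$-2<W(A_0)<0$. At the equilibrium $2\sin B=-W(A_0)$ one has
$\HH_{AA}<0$, $\HH_{AB}=0$ and $\HH_{BB}=-4\cos^3B<0$, so it is a center.
An example is $W(A)=-\sech^2(A-2)-\sech^2(A+2)$ with $A_0=0$.

Let $\mathcal A\subset\R\times\operatorname{int}I$ be a compact annulus
filled by nonconstant periodic orbits, labeled by their energies
$e\in[e_1,e_2]$. Let $\Omega(e)$ be the frequency, and $\theta$ a smooth
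angle variable with $\theta'=\Omega(\HH)$ along \eqref{ode}. The time
average of $\Gamma$ over an orbit is denoted by $\bar\Gamma(e)$. It is
positive, since $F_2$ cannot vanish identically on such an orbit.

\begin{theorem}[Trapped orbits, on the scale $h^{-2}$]\label{thm:trap}
Suppose $\|W\|_\infty<2$. Take exact data with parameters in $\mathcal A$
and energy $e_0\in(e_1,e_2)$, and solve
\begin{equation}\label{eq:avg}
 \frac{de}{d\tau}=-\bar\Gamma(e),\qquad e(0)=e_0 .
\end{equation}
There is $\delta_1>0$, depending only on $I$ and $\|W\|_\infty$, such that
the following holds whenever $e(\tau_*)>\max\{e_1,e_0-\delta_1\}$. For
small $h$ the interval $[0,\tau_*h^{-2}]$ is admissible. On it
$(ha,\beta)\in\mathcal A$ and
\begin{align}
 |\HH(ha(t),\beta(t))-e(h^2t)|&\le Ch\sqrt{1+ht},\label{eq:trapE}\\
 \Big|\theta(t)-\theta(0)-\int_0^{ht}\Omega(e(hs))\,ds\Big|
 &\le Ch(1+ht)^{3/2},\label{eq:trapA}
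\end{align}
where $\theta(t)$ is a continuous lift of $\theta(ha(t),\beta(t))$.
Moreover
\begin{equation}\label{eq:trapR}
 c\,h^2t\le\|r(t)\|_\X^2\le Ch^2t\qquad\text{for }C/h\le t\le\tau_*h^{-2}.
\end{equation}
\end{theorem}

By \eqref{eq:trapR}, the remainder is $o(1)$ in this range precisely for
$t=o(h^{-2})$. By \eqref{eq:trapA}, the phase differs from that of the
Hamiltonian orbit by
\[
 -\tfrac12\Omega'(e_0)\bar\Gamma(e_0)\,hs^2
 +O\big(h(1+s)^{3/2}+h^2s^3\big),\qquad s=ht .
\]
So \eqref{ode} tracks the position on the orbit for $t=o(h^{-3/2})$, and
no longer than that if $\Omega'(e_0)\ne0$. Since the center is a maximum
of $\HH$, the loss of energy enlarges the oscillation.

\subsection{Relation to previous work}
The model, the effective equations and their justification on the
logarithmic scale are from \cite{HM}. That paper also finds the weak limit
of the radiation on bounded slow intervals, and
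Proposition~\ref{prop:sonic} is a short consequence of its formula. Its
method goes back to \cite{Holmer2011} and to the virial estimates of
Martel and Merle \cite{MM}, and depends on the dual virial inequality of
\cite{HM2}. We do not use that inequality. Logarithmic times also appear
for bright solitons in \cite{HZ}. Mu\~noz obtained results for all time,
and proved inelasticity, for generalized KdV and bright Schr\"odinger
solitons crossing a slowly varying medium \cite{Mu1,Mu2,Mu3}.

Busch and Anglin predicted that a dark soliton oscillating in a small
well is antidamped by the sound it emits \cite{BA}. Parker, Proukakis,
Leadbeater and Adams observed numerically a loss proportional to the
square of the acceleration \cite{PPLA}. Pelinovsky, Frantzeskakis and
Kevrekidis derived such a law formally in a parabolic trap, neglecting
reflected waves \cite{PFK}. These works concern scalar potentials.
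Formula \eqref{eq:Gamma} is the counterpart for the momentum coupling. We
know of no earlier proof of a law of this kind for a trapped dark soliton.

Our chart is the Riccati form of the Zakharov--Shabat problem \cite{ZS},
with $\sin\beta$ as the eigenvalue. In the absence of the field, the
transformed variables solve the Kaup--Boussinesq system \cite{Kaup}.
Algebraic relations between that system and Schr\"odinger equations are
classical; see \cite{CE}. The use of a Miura map to prove stability is due
to Merle and Vega \cite{MV}, and Buckmaster and Koch combined it with a
virial estimate \cite{BK}. A B\"acklund version for bright solitons is in
\cite{MP}. For the unforced Gross--Pitaevskii equation, localized momentum
monotonicity is used in \cite{BGS}, and a factorization of the linearized
operator in \cite{KM}. The additions here are the exact forced balance
law \eqref{eq:mom}, the outgoing condition of Section~\ref{sec:out}, and
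the resulting long-time estimates.

Sections~\ref{sec:chart} and~\ref{sec:mod} derive the transformed
equations, and Section~\ref{sec:virial} proves Theorem~\ref{thm:main}.
Section~\ref{sec:out} shows that the emitted sound does not return.
Section~\ref{sec:react} computes its reaction on the soliton, and
Section~\ref{sec:end} proves the remaining statements.

\subsection{Disclosure on use of AI}
The results, proofs and text of this paper were produced by an AI system,
Claude. They have not been refereed.

\section{The transformed flow and its balance laws}\label{sec:chart}
Write $\lambda=\sin\beta$, $k=\cos\beta$, $y=x-a$ and
$k_0=\min_I\cos\beta$. Put $p_0=k\tanh(ky)$ and
$\alpha_\beta=\arg u_\beta\in(0,\pi)$, so that
\[
 p_0'=\hat\eta,\qquad\hat\eta'=-2p_0\hat\eta,\qquad
 \alpha_\beta'=-\hat\nu .
\]
A smooth function of $y$ and the soliton parameters is called
\emph{localized} if it and each of its derivatives are
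$O(e^{-k_0|y|/2})$. Fix $\gamma>0$ small in terms of $I$ and set
$\omega=\sech^2(\gamma y)$. A localized function is $O(\omega)$, even after
multiplication by a polynomial or by $e^{4\gamma|y|}$. All constants are
chosen to work on a slightly larger interval than $I$ and for radius
$2\delta_0$.

\subsection{A Riccati chart}
\begin{lemma}[Removal of the soliton]\label{lem:chart}
Let $\beta_*\in I$ and let $\delta=\|U-Q_{\beta_*}(\cdot-a_*)\|_\X$ be
small in terms of $I$. There are locally unique $a,\beta$ and
$\alpha\in\alpha_\beta(\cdot-a)+H^1$, depending smoothly on $U$, such that
\begin{equation}\label{eq:riccati}
 \alpha_x=2\rho\sin\alpha-2\lambda-\nu,\qquad
 \int\rho\cos\alpha\,\sech^2(x-a)\,dx=0 .
\end{equation}
Define
\begin{gather*}
 p+iq=\rho e^{i\alpha},\qquad\xi=p-p_0,\qquad
 \zeta=\eta-p_x,\qquad\mu=2(q-\lambda)=\nu+\alpha_x,\\
 Z=(\zeta,\mu)^T,\qquad\ee=\zeta^2+\mu^2+\mu_x^2,\qquad
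 \|Z\|^2=\int\ee,\\
 \Xi=|\xi|+|\mu|+e^{-k_0|\cdot|/2}*(|\xi|+|\mu|).
\end{gather*}
Then $|a-a_*|+|\beta-\beta_*|+\|\xi\|_{H^1}+\|Z\|\le C_I\delta$. For every
bounded weight $g>0$ with $|g'|\le2\gamma g$,
\begin{equation}\label{eq:weight}
 \int g\,\big(\Xi^2+\xi_x^2+|r|^2+r_{1,x}^2\big)\le C_I\int g\,\ee .
\end{equation}
In particular $\|Z\|$ and $\|r\|_\X$ are comparable, and
$\|\Xi\|_\infty\le C_I\|Z\|$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\beta(\cdot-a_*)+\alpha_1$. The first equation in
\eqref{eq:riccati} is a smooth equation in $L^2$ for
$(\beta,\alpha_1)\in\R\times H^1$. At the soliton its derivative in
$\alpha_1$ is $\partial_y-2p_0$. This operator is injective on $H^1$, and
its range is the orthogonal complement of $\hat\eta$. The derivative in
$\beta$ is $(\partial_y-2p_0)\partial_\beta\alpha_\beta+2k$, whose pairing
with $\hat\eta$ is $4k^2\ne0$. The implicit function theorem gives $\beta$
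and $\alpha$. It then gives $a$, because $\int p_0'\sech^2y>0$. The first
estimate follows.

Since $\eta=1-p^2-q^2$, the definition of $\zeta$ says that
\begin{equation}\label{eq:xi}
 \xi_x+2p_0\xi=f:=-\zeta-\lambda\mu-\tfrac14\mu^2-\xi^2,\qquad
 \int\xi\sech^2y=0 .
\end{equation}
In the variable $y$,
\[
 \xi(y)=\xi(0)\sech^2(ky)+\int_0^y\frac{\cosh^2(ky')}{\cosh^2(ky)}f(y')\,dy' .
\]
The constraint gives $|\xi(0)|\le C\int e^{-2|y'|}|f|\,dy'$. Hence
$|\xi|\le Ce^{-k|\cdot|}*|f|$. Convolution with $e^{-k_0|\cdot|/2}$ is
bounded on $L^2(g\,dx)$, uniformly in $g$. The term $\xi^2$ is absorbed
because $\|\xi\|_\infty$ is small. This bounds $\xi$, $\xi_x$ and $\Xi$ in
\eqref{eq:weight}. Finally,
\[
 r_1=-(p+p_0)\xi-\lambda\mu-\tfrac14\mu^2,\qquad
 r_2=\mu-\partial_x(\alpha-\alpha_\beta),
\]
and $\alpha=\arg(p+iq)$ with $q$ bounded below. Thus
$|r|+|r_{1,x}|\le C(|\xi|+|\xi_x|+|\mu|+|\mu_x|)$.
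\end{proof}

\subsection{The equations of motion}
We compute with smooth solutions. The first identity allows an arbitrary
phase $\vartheta$, since Section~\ref{sec:out} needs a second choice.

\begin{lemma}[Compatibility identity]\label{lem:comp}
Let $u$ solve \eqref{eq:flow}, and let $\vartheta(t,x)$ and $\lambda(t)$ be
smooth and real. Put
\begin{gather*}
 v=ue^{-i\vartheta}=p+iq,\qquad w=u_xe^{-i\vartheta}=w_1+iw_2,\qquad
 \mu=2(q-\lambda),\\
 \Delta=\vartheta_x+\mu,\qquad
 \Theta=-\vartheta_t-V\vartheta_x-2w_1+2\eta+2\lambda\mu .
\end{gather*}
Then
\begin{gather}
 v_t+Vv_x=iw_x-\vartheta_xw+i(2w_1-2\lambda\mu+\Theta)v+\tfrac12V'nv,
 \label{eq:v}\\
 \Delta_t+V\Delta_x+(2w_2+4\lambda p+V')\Delta+\Theta_x-2p\Theta
 =V'(\mu+nq)-2\dot\lambda .\label{eq:comp}
\end{gather}
\end{lemma}

\begin{proof}
Insert $u_{xx}e^{-i\vartheta}=w_x+i\vartheta_xw$ in \eqref{eq:flow} to get
\eqref{eq:v}. Its imaginary part, and the $x$ derivative of the
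definition of $\Theta$, give
\begin{align*}
 (\partial_t+V\partial_x)\mu
 &=2w_{1,x}-2\vartheta_xw_2+2(2w_1-2\lambda\mu+\Theta)p+V'nq-2\dot\lambda,\\
 (\partial_t+V\partial_x)\vartheta_x
 &=-2w_{1,x}+2\eta_x+2\lambda\mu_x-\Theta_x-V'\vartheta_x .
\end{align*}
Add these, using $\eta_x=-2(pw_1+qw_2)$ and $\mu_x=2(w_2-\vartheta_xp)$.
\end{proof}

Now take $\vartheta=\phi-\alpha$ with $\alpha,\lambda$ from
Lemma~\ref{lem:chart}. Then $p,q,\mu$ have their earlier meaning,
$\Delta=0$, and $\Theta$ is bounded in $x$. Put
\[
 \sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \Sigma=\big(\tfrac12V'np-q\Theta,\ -\Theta\big)^T,\qquad
 \QQ=\mu\Sigma_1-\eta\Theta-2\dot\lambda p .
\]

\begin{proposition}[The transformed system]\label{prop:system}
One has
\begin{gather}
 \Theta_x-2p\Theta=V'(\mu+nq)-2\dot\lambda,\label{eq:Theta}\\
 p_t+Vp_x=-\tfrac12\mu_{xx}+(\mu p)_x-2\lambda p_x+\Sigma_1,\label{eq:p}\\
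 Z_t+\partial_x\Big[(V+2\sigma)Z
   -\big(\tfrac12\mu_{xx}+2\zeta\mu,\ \mu^2\big)^T+\Sigma\Big]=0,
 \label{eq:Z}\\
 (\zeta\mu)_t+\partial_x\Big[\zeta^2+\mu^2+V\zeta\mu-2\zeta\mu^2
   +\tfrac34\mu_x^2-\tfrac14(\mu^2)_{xx}+\QQ\Big]=-V'\eta\nu .
 \label{eq:mom}
\end{gather}
\end{proposition}

\begin{proof}
Equation \eqref{eq:Theta} is \eqref{eq:comp} with $\Delta=0$. Since
$w_1=p_x+\mu q$ and $w_2=\frac12\mu_x-\mu p$, the real part of
\eqref{eq:v} is \eqref{eq:p}. The definition of $\Theta$ becomes
$\vartheta_t=V\mu+2\zeta-\mu^2-\Theta$, which gives the equation for
$\mu=-\vartheta_x$. The flux of $\zeta=\eta-p_x$ is
$2\rho^2\nu+V\eta+p_t$. Inserting $\rho^2\nu=\rho^2\mu+qp_x-pq_x$ and
\eqref{eq:p} gives the first component of \eqref{eq:Z}.

Multiplying \eqref{eq:Z} by $(\mu,\zeta)$ gives \eqref{eq:mom}, provided
\begin{equation}\label{eq:src}
 \mu\Sigma_{1,x}+\zeta\Sigma_{2,x}=V'(\eta\nu-\zeta\mu)+\QQ_x .
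\end{equation}
Using $\zeta=\eta-p_x$ and $\eta_x=-2pp_x-q\mu_x$, the left side equals
\[
 \partial_x(\mu\Sigma_1-\eta\Theta)-V'npq_x+p_x(\Theta_x-2p\Theta).
\]
Now \eqref{eq:src} follows from \eqref{eq:Theta} and the identity
\begin{equation}\label{eq:momdiff}
 \eta\nu-\zeta\mu=\mu p_x-\eta\alpha_x=\mu p_x+n(qp_x-pq_x).\qedhere
\end{equation}
\end{proof}

The soliton enters \eqref{eq:Z} only through $\Sigma$, which we will show
to be of order $h$. The energy splits in the same way. Put $X=ha$ and
\[
 Y=\frac12\int\Big(\tfrac14\mu_x^2+(1-\zeta)\mu^2+\zeta^2+V\zeta\mu\Big)dx .
\]
If $\|W\|_\infty<2$ and $\|Z\|$ is small, then $Y$ is comparable to
$\|Z\|^2$, with constants depending only on $\|W\|_\infty$.

\begin{lemma}[Splitting of the energy]\label{lem:energy}
In the chart,
\begin{equation}\label{eq:split}
 |H(U)-\HH(X,\beta)-Y|\le Ch(h+\|Z\|).
\end{equation}
\end{lemma}

\begin{proof}
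Expanding $|u_x|^2=(p_x+\mu q)^2+(\frac12\mu_x-\mu p)^2$ gives
\[
 |u_x|^2+\eta^2=\tfrac14\mu_x^2+(1-\zeta)\mu^2+\zeta^2
 +\partial_x\big(2k^2p-\tfrac23p^3-\tfrac12\mu^2p\big).
\]
The last term has integral $2E(\beta)$. By \eqref{eq:momdiff},
$\frac12(\eta\nu-\zeta\mu)=\KK_x$ with
$\KK=\frac12((q-2\lambda)p-\arg(p+iq))$, and $\int\KK_x=P(\beta)$. Let
$\KK_0$ be the value of $\KK$ at $(p_0,\lambda)$. The difference in
\eqref{eq:split} is therefore
\[
 \int(V-V(a))\KK_x=\tfrac12\int(V-V(a))\hat\eta\hat\nu-\int V'(\KK-\KK_0).
\]
The first integral is $O(h^2)$ by parity. The gradient of $\KK$ in
$(p,q)$ at $(p_0,\lambda)$ is
$\frac12\hat\eta(1-\hat\eta)^{-1}(\lambda,-p_0)$, which is localized.
Hence $|\KK-\KK_0|\le C(\omega\Xi+\Xi^2)$, and the second integral is
$O(h\|Z\|)$.
\end{proof}

The same computation gives $\frac12\int\eta\nu=P(\beta)+\frac12\int\zeta\mu$.
The parameters fitted by orthogonality in \cite[Propositions~3.1
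and~3.2]{HM} therefore differ from ours by $O(\|r\|_\X)$ in the center and
by $O(\|r\|_\X^2)$ in the angle.

\section{Modulation and the source terms}\label{sec:mod}
Put
\[
 D=\int\omega\,\ee,\qquad h_x=\frac h{1+h^2x^2},\qquad
 h_a=\frac h{1+X^2},\qquad
 \lambda_1=\dot\lambda-\frac{V'(a)P}{2k}.
\]
Thus $|V^{(j)}(x)|\le C_jh^{j-1}h_x$ for $j\ge1$. The weight $h_x$ changes
by at most a factor $2(1+|x-x'|)^2$ between $x$ and $x'$. By
\eqref{eq:weight}, the integral of a localized function against a term
linear or quadratic in $\xi,\xi_x,\mu,r$ is $O(\sqrt D)$ or $O(D)$,
respectively.

\begin{proposition}[Parameter equations]\label{prop:mod}
There are even localized vectors $\ell^a,\ell^\lambda$, depending on
$\beta$, such that
\begin{align}
 \dot a-2\lambda-V(a)&=\langle\ell^a,Z\rangle+O(h^2+D),
 &\int\ell^a&=(0,-1)^T,\label{eq:adot}\\
 \lambda_1&=V'(a)\langle\ell^\lambda,Z\rangle+O\big(h_a(h^2+D)\big),
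 &\int\ell^\lambda&=\frac P{4k^3}(1,\lambda)^T.\label{eq:ldot}
\end{align}
Also $|\dot a-2\lambda-V(a)|\le C_I\|Z\|+Ch$. There is an odd bounded
vector $\Sigma^0(y)$, depending on $\beta$, with localized derivative and
$\int\partial_y\Sigma^0=-Pk^{-2}(\lambda,1)^T$, such that
\begin{equation}\label{eq:Sigma}
 |\Sigma-V'(a)\Sigma^0|\le C(h_a+h_x)\Xi+Ch_a(h+\sqrt D).
\end{equation}
\end{proposition}

\begin{proof}
\emph{The angle.}
Let $g$ be the multiple of $\exp(-2\int_a^xp)$ with integral one. It is
proportional to $\hat\eta e^{-2\Pi}$, where $\Pi=\int_0^y\xi$. Since
$\Theta$ is bounded, multiplication of \eqref{eq:Theta} by $g$ gives
\begin{equation}\label{eq:lexact}
 \dot\lambda=\tfrac12\int gV'(\mu+nq).
\end{equation}
We have $|\Pi|\le C\min\{\delta_0|y|,\,e^{2\gamma|y|}\sqrt D\}$. Expand
$V'$ about $a$, and note that the term $yV''(a)$ vanishes at the soliton
by parity. This gives
\[
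 \dot\lambda=V'(a)\Lambda+O\big(h_a(h^2+h\sqrt D)\big),\qquad
 \Lambda=\tfrac12\int g(\mu+nq).
\]
Write $nq=\mathcal J(p,q)=q/(p^2+q^2)-q$. At the soliton
$g=\hat\eta/(2k)$ and $\mathcal J=\hat\nu$. Taylor expansion yields
\begin{equation}\label{eq:Lambda}
 \Lambda=\frac P{2k}+\frac1{4k}\int\hat\eta
 \Big[\big(1+\tfrac12\mathcal J_q\big)\mu+\mathcal J_p\xi
      -2\Pi\Big(\hat\nu-\frac Pk\Big)\Big]+O(D),
\end{equation}
where $\mathcal J_q$ is even and $\mathcal J_p$ is odd. The function
$\hat\eta(\hat\nu-P/k)$ is even and has integral zero. After an
integration by parts, the terms containing $\xi$ therefore have the form
$\int j\xi$ with $j$ odd and localized. The function
$j^*=\hat\eta^{-1}\int_y^\infty\hat\eta j$ is even and localized, and
$(-\partial_y+2p_0)j^*=j$. By \eqref{eq:xi},
\[
 \int j\xi=\int j^*(\xi_x+2p_0\xi)=-\int j^*(\zeta+\lambda\mu)+O(D).
\]
This proves the expansion in \eqref{eq:ldot}.

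The same linearization is valid for small bounded $\xi$ and $\mu$, so
$\int\ell^\lambda$ can be read off from constant $Z$. For constant $Z$
take $q=\lambda+\mu/2$ and $p=\tilde k\tanh(\tilde ky)$, with
$\tilde k^2=1-q^2-\zeta$. Then $g\,dy=dp/(2\tilde k)$ and
\[
 2\Lambda=\mu-q+\tilde k^{-1}\arctan(\tilde k/q).
\]
To first order $\tilde k-k=-(\zeta+\lambda\mu)/(2k)$. The first variation
of $2\Lambda$ is $-P(\tilde k-k)/k^2=P(\zeta+\lambda\mu)/(2k^3)$, as
asserted.

\emph{The source.}
Let $\Theta_0$ be the bounded solution of
$\Theta_0'-2p_0\Theta_0=\hat\nu-P/k$. It is odd, has localized derivative,
and tends to $\pm P/(2k^2)$ at $\pm\infty$. The bounded function
$\Theta^1=\Theta-V'(a)\Theta_0$ satisfies
\[
 \Theta^1_x-2p\Theta^1=f^1:=V'(\mu+nq-\hat\nu)+(V'-V'(a))\hat\nu
   +2V'(a)\xi\Theta_0-2\lambda_1 .
\]
Integrate $(g\Theta^1)_x=gf^1$ from $+\infty$ when $y\ge0$, and from
$-\infty$ when $y\le0$. Since $\|\xi\|_\infty$ is small, this gives
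$|\Theta^1|\le Ce^{-k_0|\cdot|}*|f^1|$. By \eqref{eq:ldot},
\begin{equation}\label{eq:Theta1}
 |\Theta^1|\le C(h_a+h_x)\Xi+Ch_a(h+\sqrt D).
\end{equation}
Now \eqref{eq:Sigma} holds with
$\Sigma^0=\big(\frac12p_0\hat\eta/(1-\hat\eta)-\lambda\Theta_0,\,-\Theta_0\big)^T$.

\emph{The center.}
Differentiate $\int p\chi=0$, with $\chi=\sech^2y$, and use \eqref{eq:p}:
\begin{equation}\label{eq:aexact}
 (\dot a-2\lambda-V(a))\int p_x\chi
 =\int\mu\big(p\chi'+\tfrac12\chi''\big)+\int(V-V(a))p_x\chi-\int\Sigma_1\chi .
\end{equation}
The last two integrals are $O(h^2+h\sqrt D)$, by parity and
\eqref{eq:Sigma}. This gives both estimates for $\dot a$, with
$\ell^a=(0,\,p_0\chi'+\frac12\chi'')^T/\int p_0'\chi$.
\end{proof}

Let $\mathbf v_\pm=(1,\pm1)^T$, and evaluate $W$ and $F_2$ at $X$ and
$(X,\beta)$. As a function of $(X,\lambda)$, the reduced energy has
derivative $-2k(2\lambda+W)$ in $\lambda$. The contributions of the
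vector field \eqref{ode} to $\dot\HH=\frac d{dt}\HH(X,\beta)$ cancel, so
\[
 \dot\HH=V'(a)P\,(\dot a-2\lambda-V(a))-2k(2\lambda+W)\lambda_1 .
\]
Proposition~\ref{prop:mod} now gives
\begin{equation}\label{eq:Hdot}
 \dot\HH=h\langle\ell,Z\rangle+O\big(h_a(h^2+D)\big),\qquad
 |\dot\HH|\le Ch_a(h^2+\sqrt D).
\end{equation}
Here $\ell=W'(X)[P\ell^a-2k(2\lambda+W)\ell^\lambda]$ is even and
localized, and
\begin{equation}\label{eq:intell}
 \int\ell=-F_2\,(2\lambda+W,\ 2+\lambda W)^T
 =-\tfrac12F_2\sum_\pm(2\pm W)(\lambda\pm1)\mathbf v_\pm .
\end{equation}
In slow time, with $F=(F_1,F_2)$, we also have
\begin{equation}\label{eq:defect}
 \frac d{ds}(X,\beta)=F(X,\beta)+\mathbf d,\qquad
 |\mathbf d|\le C(h^2+\sqrt D).
\end{equation}
The expressions for $\dot\lambda$ and $\dot a$ in \eqref{eq:lexact} and
\eqref{eq:aexact} are continuous functions of $U\in\X$. By smooth
approximation the parameters of an energy solution are $C^1$, and
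\eqref{eq:Hdot} and \eqref{eq:defect} hold for it.

\section{The virial estimate in a subsonic field}\label{sec:virial}
From now until the proof of Proposition~\ref{prop:sonic} we assume
$\|W\|_\infty<2$. We measure the radiation near the core and across the
field by
\[
 \DD=D+\int h_x\,\ee\,dx .
\]

\begin{proposition}[Two-scale virial estimate]\label{prop:virial}
For small $h$ and every admissible $[0,T]$,
\begin{equation}\label{eq:virial}
 \int_0^T\DD\,dt\le C\Big(\sup_{[0,T]}\|Z\|^2+G(T)\Big).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat smooth solutions. For a large constant $K$ put
\[
 m=\gamma^{-1}\tanh(\gamma y)+m_2,\qquad
 m_2=\exp\big(K(\tfrac\pi2+\arctan hx)\big)\ge1 .
\]
Then $m_x=\omega+m_{2,x}$ and $m_{2,x}=Kh_xm_2$. Also $|m|\le C_Im_2$.
Once $K$ is fixed, $m_x$ and $m_{2,x}$ are allowed weights in
\eqref{eq:weight} for small $h$. Constants written $C$ below are
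independent of $K$.

Let $\QQ_0=-V'(a)(\hat\eta\Theta_0+p_0P/k)$. The equation for $\Theta_0$
gives $\partial_x\QQ_0=-V'(a)\hat\eta\hat\nu$. Hence \eqref{eq:mom} implies
\begin{align*}
 \frac d{dt}\int m\zeta\mu
 ={}&\int m_x\big(\zeta^2+\mu^2+V\zeta\mu-2\zeta\mu^2+\tfrac34\mu_x^2\big)
   -\dot a\int\omega\zeta\mu-\tfrac14\int m_{xxx}\mu^2\\
 &-\int m\big(V'\eta\nu-V'(a)\hat\eta\hat\nu\big)
   -\int m\,\partial_x(\QQ-\QQ_0).
\end{align*}

Consider the first line. Against the weight $m_{2,x}$ the quadratic form
is positive because $\|W\|_\infty<2$. Against $\omega$, the coefficient of
$\zeta\mu$ is
\[
 V-\dot a=-2\lambda+(V-V(a))+O_I(\delta_0)+O(h).
\]
Here $\lambda\le\max_I\sin\beta<1$ and $\omega|V-V(a)|\le Ch_x$. Moreover
$|m_{xxx}|\le4\gamma^2\omega+C_Kh^2m_{2,x}$ and
$\|\mu\|_\infty\le C_I\delta_0$. Choose $\gamma$ and $\delta_0$ small in
terms of $I$ and $\|W\|_\infty$. For small $h$ the first line is then at
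least $(c-C/K)\int m_x\ee$.

For the next term, write the bracket as
\[
 (V'-V'(a))\hat\eta\hat\nu+V'(\hat\eta r_2+\hat\nu r_1)+V'r_1r_2 .
\]
Its integral against $m$ is bounded by
$C_Kh_a(h+\sqrt D)+CK^{-1}\int m_x\ee$.

For the last term, write $\QQ-\QQ_0=-2\lambda_1p_0+\QQ^1$ with
\[
 \QQ^1=\mu\Sigma_1-r_1\Theta-\hat\eta\Theta^1-2\dot\lambda\xi .
\]
This function vanishes at infinity. By \eqref{eq:Sigma} and
\eqref{eq:Theta1},
\[
 |\QQ^1|\le C\big(h_a\Xi+h\Xi^2+h_a(h+\sqrt D)\omega\big).
\]
Integrate by parts in the term containing $\QQ^1$, and use
$\int m_x\le C_K$ and Cauchy--Schwarz. The last term is bounded by
\[
 C_Kh_a(h+\sqrt D)+C_Kh_a\Big(\int m_x\ee\Big)^{1/2}+Ch\int m_x\ee .
\]
Fix $K$ large, and then take $h$ small. Young's inequality gives
\[
 \frac d{dt}\int m\zeta\mu\ge c\,\DD-C_K\,hh_a .
\]
Since $m$ is bounded and $G(T)=\int_0^Thh_a\,dt$, integration proves
\eqref{eq:virial}.
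\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $N=\sup_{[0,T]}\|Z\|^2$ and $G=G(T)$. By \eqref{eq:Hdot},
Cauchy--Schwarz and \eqref{eq:virial},
\begin{equation}\label{eq:var}
 \int_0^T|\dot\HH|\,dt\le C\big(G+\sqrt{G(N+G)}\big).
\end{equation}
Conservation of $H$, Lemma~\ref{lem:energy} and coercivity of $Y$ give
\[
 N\le C\big(\|Z(0)\|^2+h^2+h\sqrt N+G+\sqrt{GN}\big).
\]
The terms containing $\sqrt N$ can be absorbed. Therefore
\begin{equation}\label{eq:closed}
 \sup_{[0,T]}\|Z\|^2+\int_0^T\DD\,dt\le C\big(\|r(0)\|_\X^2+h^2+G(T)\big).
\end{equation}
Now \eqref{eq:weight} gives \eqref{eq:main}, and \eqref{eq:var} gives
\eqref{eq:mainH}.

On an admissible interval $1-\eta$ is bounded below. The solution and the
chart thus continue, and admissibility can end only when $\beta$ reaches
$\partial I$ or $\|r\|_\X$ reaches $\delta_0$. Under the last hypothesis
of the theorem, with $\kappa$ small and $T\le\kappa h^{-2}$, estimate
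\eqref{eq:main} gives $\|r\|_\X<\delta_0$. Estimate \eqref{eq:mainH} keeps
$(X,\beta)$ away from $\partial\mathcal B$. Neither event can occur.
\end{proof}

\section{The outgoing condition}\label{sec:out}
In this section and the next the data are exact, so the solution is
smooth and $Z(0)=0$. We assume that
\begin{equation}\label{eq:setting}
 [0,T]\text{ is admissible},\qquad T\le\tau_*h^{-2},\qquad
 |X(t)|\le A_*\text{ on }[0,T].
\end{equation}
Constants may depend on $\tau_*$ and $A_*$. Put $S=hT$ and $L=h^{-1/10}$.
From \eqref{eq:closed}, Cauchy--Schwarz and \eqref{eq:weight},
\begin{gather}
 \int_0^T\DD\,dt\le Ch(1+S),\qquad\int_0^T\sqrt\DD\,dt\le C(1+S),
 \label{eq:budget}\\
 \int_{|hx|\le L+2}\big(\ee+\Xi^2+|r|^2+r_{1,x}^2\big)\,dx\le CL^2h^{-1}\DD .
 \label{eq:local}
\end{gather}

These bounds allow incoming sound of amplitude $h$, which would be as
strong as the emitted sound. We must exclude it, although the total
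radiation energy at time $h^{-2}$ is of order one. For this we use the
Riccati equation again, now at the edge $\lambda=-1$ of the spectral gap.

\begin{proposition}[Absence of incoming sound]\label{prop:out}
Let $b(t,x)$ be supported in $L\le\pm hx\le L+1$, with
$|b|+h^{-1}|b_x|\le1$. Then
\begin{equation}\label{eq:out}
 \int_0^T\Big|\int b\,(\zeta\mp\mu)\,dx\Big|\,dt\le CL^2(1+S).
\end{equation}
\end{proposition}

\begin{proof}
Take the upper sign. We have
\[
 \zeta-\mu=\eta-\nu-(\hat\eta-\hat\nu)-\partial_x(\xi+\alpha-\alpha_\beta).
\]
The profile is $O(e^{-c/h})$ on the strip. After integration by parts, the
last term contributes the integral over the strip of
$Ch\Xi\le C(h^2+\Xi^2)$. This is acceptable by \eqref{eq:budget} and
\eqref{eq:local}. So we may replace $\zeta-\mu$ by $\eta-\nu$. In the rest
of the proof the letters $v,p,q,w,\mu,\Delta,\Theta$ are those of
Lemma~\ref{lem:comp}, with $\lambda=-1$ and a new phase $\vartheta$.

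\emph{Construction of the phase.}
On the region $0\le t\le T$, $hx\ge L-1$, solve the scalar first-order
equation
\begin{equation}\label{eq:edge}
 \vartheta_t+(V-2-\mu)\vartheta_x=-2w_1+2\eta+\mu^2 .
\end{equation}
Take $\vartheta(0,\cdot)$ to be a constant for which $v(0,x)\to-i$ as
$x\to+\infty$. Then $v(0)+i$ and $\Delta(0)=\mu(0)$ are $O(e^{-cx})$.

The coefficients of \eqref{eq:edge} are smooth in $(t,x,\vartheta)$, with
bounded derivatives. In the region, $|V|\le\frac14$ and $\rho\le\frac54$,
so the speed $V-2-\mu$ lies in $[-7,-1]$ for every value of $\vartheta$.
Characteristics leave through the left boundary, and no boundary condition
is needed. The classical solution continues as long as
$\vartheta_x=\Delta-\mu$ is bounded.

Equation \eqref{eq:edge} says that $\Theta=-(2+\mu)\Delta$. Since
$2w_2=\mu_x+2p\Delta-2p\mu$, identity \eqref{eq:comp} becomes
\[
 \Delta_t+(V-2-\mu)\Delta_x=-2p\Delta^2-V'\Delta+V'(\mu+nq).
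\]
Suppose that $|\Delta|\le(hx)^{-100}$ up to some time. Integration along a
backward characteristic gives
\[
 |\Delta(t,x)|\le Ce^{-cx}+C\int_x^\infty(|V'|+\Delta^2)\,dx'
 \le C(hx)^{-101}+Ch^{-1}(hx)^{-199}.
\]
For small $h$ this is at most $\frac12(hx)^{-100}$, because $hx\ge L/2$. By
continuity the phase exists up to time $T$ and $|\Delta|\le(hx)^{-100}$.
In particular $\int|\Delta|\,dx=O(h^8)$ and
$\iint|\Delta|\,dx\,dt=O(h^6)$.

\emph{A positive density moving to the left.}
Put $\varsigma=|v+i|^2$. Then $\varsigma=\mu-\eta$, so
$\varsigma-\Delta=-\vartheta_x-\eta$. Use the definition of $\Theta$, the
equation for $\eta$, and $\rho^2\nu=-\im(\bar vw)$. They give
\[
 (\varsigma-\Delta)_t+j_x=0,\qquad
 j=(V-2)\varsigma+2\im\big(\overline{(v+i)}\,w\big)-V\Delta-\Theta .
\]
Since $2|v+i||w|\le\varsigma+|u_x|^2$,
\[
 j\le-\tfrac34\varsigma+|u_x|^2+C|\Delta|,\qquad
 j+4\varsigma\ge-|u_x|^2-C|\Delta| .
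\]
Let $\chi_1$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$
and to $1$ on $[2,\infty)$, with $\chi_1'>0$ on $[0,1]$. Test the balance
law with
\[
 \chi_1(hx-L)\,\big(1-\chi_1(x+4t-R)\big).
\]
By the lower bound on $j+4\varsigma$, the derivatives of the second factor
contribute at most $C\int_0^T\int_{x\ge R-4T-1}(|u_x|^2+|\Delta|)$. This
tends to zero as $R\to\infty$. The initial integral of $\varsigma$ is
exponentially small, and the final one is nonnegative. Dividing by $h$,
we obtain
\begin{equation}\label{eq:edgeflux}
 \int_0^T\!\!\int_{L\le hx\le L+1}\varsigma
 \le C\int_0^T\!\!\int_{L-1\le hx\le L+2}|u_x|^2+Ch^5\le CL^2(1+S),
\end{equation}
where the last step uses \eqref{eq:budget} and \eqref{eq:local}.

\emph{The incoming component.}
We have $\nu=\eta\nu-\im(\overline{(v+i)}w)-w_1$ and
$w_1=p_x+(\mu-\Delta)q$, with $q=\frac12\mu-1$. Hence
\[
 \eta-\nu=p_x-\varsigma+\tfrac12\mu^2+\im\big(\overline{(v+i)}\,w\big)
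  -\eta\nu-q\Delta .
\]
Here $p^2\le\varsigma$ and $\mu^2\le4\varsigma$. Integrating the first term
by parts gives
\[
 \Big|\int b(\eta-\nu)\,dx\Big|
 \le C\int_{L\le hx\le L+1}\big(h^2+\varsigma+|u_x|^2+\eta^2+|\Delta|\big)\,dx .
\]
Now \eqref{eq:edgeflux} proves the claim. For the lower sign, apply this
argument to $u(t,-x)$. It solves \eqref{eq:flow} with the field $-V(-x)$,
and the reflection changes the sign of $\nu$.
\end{proof}

\section{The radiation reaction}\label{sec:react}
\begin{proposition}[Energy loss]\label{prop:react}
Assume exact data and \eqref{eq:setting}, and let
$f(s)=\min\{1,S-s\}$. Then
\begin{equation}\label{eq:react}
 \Big|\int_0^Tf(ht)\big(\dot\HH+h^2\Gamma(X,\beta)\big)\,dt\Big|
 \le Ch^{3/2}(1+S).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Hdot} and \eqref{eq:budget} we may replace $\dot\HH$ by
$h\langle\ell,Z\rangle$. For a test vector $\varphi$, equation
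\eqref{eq:Z} gives
\begin{equation}\label{eq:dual}
 \frac d{dt}\langle\varphi,Z\rangle
 =\langle\mathcal L\varphi,Z\rangle
  -\big\langle\varphi_x,(2\zeta\mu,\mu^2)^T\big\rangle
  +\langle\varphi_x,\Sigma\rangle,
\end{equation}
where
$\mathcal L\varphi=\varphi_t+(V+2\sigma)\varphi_x-\frac12(0,\varphi_{1,xxx})^T$.
We construct $\varphi$ so that $\mathcal L\varphi$ is close to $hf\ell$.

\emph{The test vector near the core.}
The equation
\[
 2(\sigma-\lambda)\psi-\tfrac12(0,\psi_1'')^T=\ell
\]
reduces to $\psi_2=\lambda\psi_1+\frac12\ell_1$ and
$(2k^2-\frac12\partial_y^2)\psi_1=\ell_2+\lambda\ell_1$. It therefore has
an even localized solution. Since
$2(\sigma-\lambda)\mathbf v_\pm=\pm2(1\mp\lambda)\mathbf v_\pm$, formula
\eqref{eq:intell} gives
\[
 \int\psi=\sum_\pm\mp c_\pm\mathbf v_\pm,\qquad
 c_\pm=\frac{F_2\,(2\pm W(X))(\lambda\pm1)}{4(1\mp\lambda)} .
\]
Put $\iota_\pm=\frac12(1\mp\tanh y)$. Then $\psi$ has a primitive
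\[
 \Phi=\sum_\pm c_\pm\iota_\pm\mathbf v_\pm+\Phi^{\rm loc}
\]
with $\Phi^{\rm loc}$ odd and localized. The even part of $\Phi$ is the
constant $\frac12\sum c_\pm\mathbf v_\pm$, and $\partial_y\Sigma^0$ is
even. By Proposition~\ref{prop:mod} and \eqref{eq:Gamma},
\begin{equation}\label{eq:pairing}
 W'(X)\langle\Phi,\partial_y\Sigma^0\rangle
 =-F_2\sum_\pm c_\pm(\lambda\pm1)=-\Gamma(X,\beta).
\end{equation}

\emph{Extension along the sound rays.}
Let $T_\pm(z)=\int_0^z(W\pm2)^{-1}$ and $\mathsf t_\pm(s)=s-T_\pm(X)$, with
$X$ evaluated at time $s/h$. The derivative
\[
 \mathsf t_\pm'=\frac{W(X)\pm2-\dot a}{W(X)\pm2}
\]
lies between two positive constants. So the relation
$b_\pm(\mathsf t_\pm(s))=f(s)c_\pm$, for $0\le s\le S$, defines a bounded
and uniformly Lipschitz function $b_\pm$. Extend it by constants. It then
vanishes on $[\mathsf t_\pm(S),\infty)$. Let $\tilde b_\pm$ be a one-sided
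mollification at scale $\sqrt h$ which retains this property, and put
\[
 \mathsf b_\pm(t,x)=\tilde b_\pm\big(ht-T_\pm(hx)\big).
\]
Then $(\partial_t+(V\pm2)\partial_x)\mathsf b_\pm=0$ and
\begin{equation}\label{eq:b}
 |\mathsf b_\pm-fc_\pm|\le C(\sqrt h+h|y|),\qquad
 |\partial_x^j\mathsf b_\pm|\le Ch^{(j+1)/2}\quad(j=1,2,3).
\end{equation}
Take a cutoff $\chi_L$ equal to one on $[-L,L]$ and supported in
$[-L-1,L+1]$, with uniformly bounded derivatives. Define
\[
 \varphi=h\chi_L(hx)\sum_\pm\mathsf b_\pm\iota_\pm(y)\mathbf v_\pm
   +hf(ht)\Phi^{\rm loc}(y).
\]
At $t=T$ the function $\mathsf b_\pm$ vanishes for $\pm y\le0$, so
$|\varphi(T)|\le Ch^2\omega$. Since $Z(0)=0$, the time integral of the
left side of \eqref{eq:dual} is $O(h^2)$.

\emph{The error terms.}
Let $\mathbf 1_L$ be the indicator function of $|hx|\le L+1$. We have
\[
 \mathcal L\varphi=hf\ell+\mathcal E_1+\mathcal E_2+\mathcal E_3 .
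\]
The terms with a derivative on $\iota_\pm$ or on $f\Phi^{\rm loc}$ make up
$hf\ell+\mathcal E_1$. By \eqref{eq:b} and
$V-\dot a=-2\lambda+O(h|y|+h^2+\sqrt D)$,
\[
 |\mathcal E_1|\le Ch(\sqrt h+\sqrt D)\,\omega .
\]
The term $\mathcal E_2$ contains three derivatives of
$\chi_L\mathsf b_\pm$ and exponentially small tails, and satisfies
$|\mathcal E_2|\le Ch^3\mathbf 1_L$. The remaining term is
\[
 \mathcal E_3=h^2\chi_L'(hx)\sum_\pm(V\pm2)\,\mathsf b_\pm\,
   \mathbf 1_{\{\pm x<0\}}\,\mathbf v_\pm .
\]
It tests $\zeta+\mu$ on the left strip and $\zeta-\mu$ on the right strip.
By Proposition~\ref{prop:out}, its contribution to the time integral of
\eqref{eq:dual} is $O(h^2L^2(1+S))$.

From \eqref{eq:local} we get
$\int\mathbf 1_L(|Z|+\Xi)\le CL^{3/2}h^{-1}\sqrt\DD$. Also
$|\varphi_x|\le C(h\omega+h^2\mathbf 1_L)$. With \eqref{eq:Sigma}, these
bounds give
\begin{align*}
 |\langle\mathcal E_1+\mathcal E_2,Z\rangle|
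 &\le C\big(h^{3/2}\sqrt\DD+h\DD+h^2L^{3/2}\sqrt\DD\big),\\
 \big|\big\langle\varphi_x,(2\zeta\mu,\mu^2)^T\big\rangle\big|
 &\le ChL^2\DD,\\
 |\langle\varphi_x,\Sigma-V'(a)\Sigma^0\rangle|
 &\le Ch^2L^{3/2}(h+\sqrt\DD).
\end{align*}
Finally, by \eqref{eq:b} and \eqref{eq:pairing},
\[
 \langle\varphi_x,V'(a)\Sigma^0\rangle
 =-hW'(X)\langle\varphi,\partial_y\Sigma^0\rangle
 =h^2f\,\Gamma(X,\beta)+O(h^{5/2}).
\]
Since $h^2L^2\le h^{3/2}$, estimate \eqref{eq:budget} shows that every
error has time integral $O(h^{3/2}(1+S))$. Integration of \eqref{eq:dual}
proves \eqref{eq:react}.
\end{proof}

\section{Trajectory comparison, averaging, and sharpness}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Put $\lambda_0=\min_I\sin\beta$. Choose $S_1$ so large that
$|W|\le\lambda_0$ on $[A(S_1)-1,\infty)$; it will be increased once more.
On admissible subintervals of $[0,S_1/h]$, estimate \eqref{eq:closed}
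gives $\|Z\|^2+\int D\,dt\le C\varepsilon^2$. Hence
$\int|\mathbf d|\,ds\le C\sqrt h\,\varepsilon$ in \eqref{eq:defect}.
Gronwall's inequality and continuity show that $[0,S_1/h]$ is admissible
and that \eqref{eq:trans} holds there.

After that time $\dot a\ge\lambda_0/2$ for as long as the interval is
admissible. Thus $G(T)\le Ch$, and $\|r\|_\X\le C\varepsilon<\delta_0$.
Since $|\dot\lambda|\le Ch_a$, the variation of $\beta$ after time $S_1/h$
is at most
\[
 C\int_{A(S_1)-1}^\infty\frac{dz}{1+z^2},
\]
with $C$ independent of $S_1$. For large $S_1$ this keeps $\beta$ inside
$I$. Every interval is therefore admissible, $\beta$ converges, and
$\int_0^\infty D\,dt\le C\varepsilon^2$.

By \eqref{eq:mainH}, $|\HH(X,\beta)-\HH(A,B)|\le C\sqrt h\,\varepsilon$ at
all times. For $s\ge S_1$ both $X$ and $A$ grow at least linearly, and
$\partial_B\HH\le-c$ on $[A(S_1)-1,\infty)\times I$. Consequently
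\begin{align*}
 |\beta-B|&\le C\sqrt h\,\varepsilon+C(1+s)^{-2}|X-A|,\\
 \Big|\frac d{ds}(X-A)\Big|
 &\le C\sqrt h\,\varepsilon+C(1+s)^{-2}|X-A|+|\mathbf d| .
\end{align*}
We have $\int_0^s|\mathbf d|\le C\sqrt h\,\varepsilon(1+s)$, and
$(1+s)^{-2}$ is integrable. Gronwall's inequality gives
$|X-A|\le C\sqrt h\,\varepsilon(1+s)$, and \eqref{eq:trans} follows.

For exact data $\varepsilon=\sqrt h$. As $X\to\infty$,
\[
 E(\beta_+)-E(B(+\infty))=\int_0^\infty\dot\HH\,dt .
\]
Fix a large $S$. By \eqref{eq:Hdot} and Cauchy--Schwarz,
$\int_{(S-1)/h}^\infty|\dot\HH|\,dt\le ChS^{-3/2}+Ch^2$.
Proposition~\ref{prop:react} and \eqref{eq:trans} give
\[
 \int_0^{S/h}f\dot\HH\,dt=-h\int_0^Sf\,\Gamma(A,B)\,ds+O_S(h^{3/2}).
\]
Divide by $h$, let $h\to0$, and then let $S\to\infty$. This proves
\eqref{eq:loss}. By \eqref{eq:split},
$Y(t)=-\int_0^t\dot\HH+O(h^{3/2})$. If $B$ is not constant then
$\int\Gamma\,ds>0$, and the lower bound follows.
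\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
Consider an admissible interval $[0,T]$ with $T\le\tau_*h^{-2}$, on which
$(X,\beta)\in\mathcal A$. Put $S=hT$. On the last slow interval of unit
length, \eqref{eq:Hdot} and \eqref{eq:budget} bound the integral of
$|\dot\HH|+h^2\Gamma$ by $Ch\sqrt{1+S}$. Since $hS\le\tau_*$, the right
side of \eqref{eq:react} has the same bound. We can thus remove the
factor $f$:
\[
 \HH(X,\beta)\big|_{t=T}=e_0-h\int_0^S\Gamma(X,\beta)\,ds+O\big(h\sqrt{1+S}\big).
\]
The function $\Gamma-\bar\Gamma(\HH)$ has mean zero on each orbit.
Integration in $\theta$ gives a smooth function $\mathcal G$ on
$\mathcal A$ with $F\cdot\nabla\mathcal G=\Gamma-\bar\Gamma(\HH)$. By
\eqref{eq:defect} and \eqref{eq:budget},
$\int_0^S|\mathbf d|\,ds\le Ch(1+S)\le C$. It follows that
$\int_0^S(\Gamma-\bar\Gamma(\HH))\,ds=O(1)$, and so
\[
 \HH(X,\beta)\big|_{t=T}=e_0-h\int_0^S\bar\Gamma(\HH(X,\beta))\,ds
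   +O\big(h\sqrt{1+S}\big).
\]
This holds for every such $T$. Comparison with \eqref{eq:avg} by
Gronwall's inequality proves \eqref{eq:trapE} on these intervals.

The error in \eqref{eq:trapE} is $O(\sqrt h)$, so $(X,\beta)$ stays in the
interior of $\mathcal A$. By \eqref{eq:split} and conservation of $H$,
\begin{equation}\label{eq:Ylaw}
 Y(t)=e_0-e(h^2t)+O\big(h\sqrt{1+ht}\big).
\end{equation}
We have $\|r\|_\X^2\le C'Y$, with $C'$ depending only on $I$ and
$\|W\|_\infty$. Choose $\delta_1=\delta_0^2/(2C')$. Then
$\|r\|_\X<\delta_0$ for small $h$, and a continuity argument reaches
$T=\tau_*h^{-2}$.

Since $e_0-e(\tau)$ is comparable to $\tau$, \eqref{eq:Ylaw} gives
\eqref{eq:trapR}. Finally,
$d\theta/ds=\Omega(\HH(X,\beta))+O(|\mathbf d|)$, and integration with
\eqref{eq:trapE} gives \eqref{eq:trapA}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sonic}]
Let $z_1$ be the largest point with $|W(z_1)|=\frac12$. Choose $A(0)>z_1$
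with $W'(A(0))\ne0$. For $B\ge\pi/3$ one has $\sqrt3P\le E\le2P$, because
$E'/P'=2\sin B$. As long as $A\ge z_1$ and $B\ge\pi/3$, it follows that
$A'>1$ and $\HH/3\le P(B)\le\HH$. If $B(0)$ is close to $\pi/2$, the orbit
therefore remains in a compact subinterval of $(\pi/3,\pi/2)$ and is
transmitted. Also $B'\ne0$ on some interval $[0,\tau_1]$.

Let $z(s;\tau)$ solve $z'=W(z)-2$ with $z(\tau;\tau)=A(\tau)$, and put
\[
 J(S,\tau)=\exp\int_\tau^SW'(z(s;\tau))\,ds
 =\frac{W(z(S;\tau))-2}{W(A(\tau))-2}.
\]
Corollary~8.2 of \cite{HM} holds for every real Schwartz field. If we keep
only its left-moving family, it says that each component $r_j^{\rm fit}$
of the remainder fitted there satisfies
\[
 \liminf_{h\downarrow0}h^{-1}\|r_j^{\rm fit}(S/h)\|_2^2
 \ge\int_0^S\frac{(1-\sin B)^2(B')^2}{2(1+\sin B)\,J(S,\tau)}\,d\tau .
\]
By \cite[Proposition~3.1]{HM}, this remainder is bounded by a constant
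times the distance to the gray family. As $S\to\infty$, the point
$z(S;\tau)$ decreases to the largest zero $z_*$ of $W-2$. Thus
$J(S,\tau)\to0$ uniformly for $\tau\in[0,\tau_1]$. If $W'(z_*)<0$, then
$J(S,\tau)\le Ce^{W'(z_*)S}$ there. Both assertions follow.
\end{proof}

\smallskip\noindent\emph{Further questions.}\enspace
Theorem~\ref{thm:trap} follows a trapped soliton until it has radiated the
fixed energy $\delta_1$ or has reached the edge of the annulus. For a
shallow trap, with $e_2-e_1<\delta_1$, only the second restriction
remains. We expect \eqref{eq:avg} to hold in deeper traps as well, but we
have not proved this. By \eqref{eq:Ylaw} the remainder would no longer be
small in $\X$, and the argument would have to be carried out in a local
norm. Passage through a separatrix and the approach to the black soliton
also remain open.

\end{document}
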